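\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf1}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\res}{res}
\title{Singular series of polynomial systems\\ and prime values in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $\F$ be an admissible system of $r$ irreducible polynomials, with
Bateman--Horn constant $\Sigma$. We prove that the singular series of $k$
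disjoint translates of $\F$, summed over shifts up to $h$, equals
\[
(\Sigma h)^k-\binom k2\Sigma^{k-2}h^{k-1}P(\log h)
+O\bigl(h^{k-1}(\log h)^{-1+\varepsilon}\bigr),
\]
where $P$ has degree $r$ and leading coefficient $\Sigma/r!$. The centered
sums have Gaussian form up to a power saving. This carries the theorem of
Montgomery and Soundararajan from the primes to twin primes, prime tuples
and polynomials of every degree. Under a quantitative Bateman--Horn
conjecture it gives the variance and the normal law for their counts in
short intervals. The main step is a second moment over a grid of primes,
which gives cancellation in reciprocal sums with arbitrary residues.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
By a \emph{system} we mean a finite set $\G$ of nonconstant irreducible
polynomials in $\mathbb Z[X]$ with positive leading coefficients. Put
\[
\Sg(\G)=\prod_p\left(1-\frac{\nu_p(\G)}p\right)
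\left(1-\frac1p\right)^{-\#\G},
\]
where $\nu_p(\G)$ counts the zeros of $\prod_{g\in\G}g$ modulo $p$ and the
primes are taken in increasing order. This is the constant in the
conjectures of Hardy and Littlewood \cite{HL} and of Bateman and Horn
\cite{BH}. A system is admissible if $\Sg(\G)>0$. Fix an admissible system
$\F$ with $r\ge1$ members, write $\Sigma=\Sg(\F)$ and
$\F_a=\{f(X+a):f\in\F\}$, and let
\[
A_k(h)=\sum_{\substack{1\le a_1,\dots,a_k\le h\\
 \F_{a_i}\text{ pairwise disjoint}}}\Sg(\F_{a_1}\cup\dots\cup\F_{a_k}),
\qquad
R_k(h)=\sum_{j=0}^k\binom kj(-\Sigma h)^{k-j}A_j(h),
\]
with $A_0=1$. Thus $R_1=0$ and $R_2(h)=A_2(h)-\Sigma^2h^2$.

For $\F=\{X\}$, Gallagher \cite{Gallagher} showed that $A_k(h)\sim h^k$.
Goldston \cite{Goldston} found the next terms for $k=2$. Montgomery and
Soundararajan \cite{MS} found them for every $k$, and deduced from the
prime-tuples conjecture that primes in short intervals are normally
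distributed, with variance $h\log(N/h)$ in place of the $h\log N$ of
Cram\'er's model. Later work treats odd moments \cite{BK,dlB}, congruence
conditions \cite{Kuperberg}, number fields \cite{KRR} and corrections to
the Poisson law \cite{Freiberg}. For a general system, Kowalski
\cite{Kowalski} obtained the leading term $(\Sigma h)^k$. We know of no
earlier determination of the secondary terms for twin primes or for a
fixed nonlinear polynomial. Polynomials with random coefficients are
studied in \cite{Bortolussi,KWX}.

The obstacle appears already in U\u{g}urdo\u{g}an's evaluation \cite{U} of
the triple sum with endpoints $0$ and $3\cdot2^j$. Once two linear factors
move with the summation variable, the errors in the Chinese remainder
theorem exceed the term sought, and one needs cancellation in reciprocal
sums. In $A_2(h)$ the moving factors may have any number and any degree.

Throughout, $h$ is a large integer and $L=\log h$. Implied constants may
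depend on $\F$ and on all parameters said to be fixed. Let
$\mu_k=1\cdot3\cdots(k-1)$ for even $k$, with $\mu_0=1$. For odd $k$ put
$\mu_k=0$ and read $\mu_kx^{k/2}$ as zero.

\begin{theorem}\label{th:main}
There is a real polynomial $P$ of degree $r$, depending only on $\F$ and
with leading coefficient $\Sigma/r!$, such that for fixed $k\ge2$ and
$\varepsilon>0$,
\begin{equation}\label{eq:main}
A_k(h)=(\Sigma h)^k-\binom k2\Sigma^{k-2}h^{k-1}P(L)
+O(h^{k-1}L^{-1+\varepsilon}).
\end{equation}
Moreover
\begin{equation}\label{eq:gauss}
R_k(h)=\mu_kR_2(h)^{k/2}+O(h^{k/2-1/(60k)}).
\end{equation}
\end{theorem}

Theorem~\ref{th:main} is unconditional. Its application to prime values is
conditional, as in \cite{MS}. Let $\vartheta(m)=\log m$ for prime $m$ and
$\vartheta(m)=0$ otherwise, and put
\[
V_k(N,h)=\frac1N\sum_{N<n\le2N}
\Bigl(\sum_{1\le a\le h}\prod_{f\in\F}\vartheta(f(n+a))-\Sigma h\Bigr)^k.
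\]
Let $\Cc$ be the finite set of integers $c$ with
$\F\cap\F_c\ne\emptyset$. For a polynomial $g$ let $b_g$ be the logarithm
of its leading coefficient, and define
\[
Q(t)=\sum_{c\in\Cc}\Sg(\F\cup\F_c)\prod_{g\in\F\cap\F_c}(t\deg g+b_g),
\qquad D=\prod_{f\in\F}\deg f.
\]
Since $\F_c\ne\F$ for $c\ne0$, the leading term of $Q$ is $\Sigma Dt^r$.

\begin{theorem}\label{th:primes}
Fix $k\ge2$, $0<\theta\le1/2$ and $\varepsilon>0$, and let
$(\log N)^r\le h\le N^{2\theta/k-\varepsilon}$. Suppose that
\begin{equation}\label{eq:BH}
\sum_{N<n\le x}\prod_{g\in\G}\vartheta(g(n))
=\Sg(\G)(x-N)+O(N^{1-\theta})\qquad(N\le x\le2N),
\end{equation}
uniformly for all unions $\G$ of at most $k$ of the systems
$\F_1,\dots,\F_h$. Then
\begin{equation}\label{eq:variance}
V_2(N,h)=\frac hN\int_N^{2N}Q(\log x)\,dx-hP(L)+O(hL^{-1+\varepsilon}).
\end{equation}
If also $h/(\log N)^r\to\infty$, then
\begin{equation}\label{eq:moments}
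V_k(N,h)=(\mu_k+o(1))
\left\{\Sigma h\left(D(\log N)^r-\frac{(\log h)^r}{r!}\right)\right\}^{k/2}.
\end{equation}
\end{theorem}

For twin primes the variance is therefore asymptotic to
$\Sigma h(\log^2N-\frac12\log^2h)$, and for primes $n^2+1$ to
$\Sigma h\log(N^2/h)$. If \eqref{eq:BH} holds for every $k$, the method of
moments gives a normal limit law whenever $h/(\log N)^r\to\infty$ and
$h=N^{o(1)}$.

The polynomial $P$ is an explicit sum of residues. With $\gamma$ Euler's
constant and $\chi_4$ the nonprincipal character modulo $4$,
Section~\ref{sec:pair} gives
\begin{equation}\label{eq:examples}
\frac{P(t)}\Sigma=
\begin{cases}
t+\gamma+\log2\pi-1,&\F=\{X\},\\[2pt]
t+\gamma+\log2\pi-1-\sum_p\dfrac{\chi_4(p)\log p}{p-1},&\F=\{X^2+1\},\\[6pt]
\frac12t^2+(2\gamma+\log4\pi-1)t+\text{constant},&\F=\{X,X+2\}.
\end{cases}
\end{equation}
The first line agrees with \cite{Goldston,MS}, where the error saves a
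power of $h$. We do not obtain such a saving in \eqref{eq:main}, because
moduli with few prime factors of intermediate size are estimated trivially.

The reciprocal sums that arise are Weyl sums over the roots of a reducible
polynomial congruence. The method of Hooley \cite{Hooley} (see also
\cite{KS}) saves a limited power of the logarithm in such sums, and
Dartyge and Martin \cite{DM} evaluate some cases of degree two and three.
Lemma~\ref{lem:grid} saves an arbitrary power for moduli with enough prime
factors. Its conditioning on a few random coordinates was suggested by
correlation rounding \cite{RT}, and we extract the prime factors with a
weight of Ramar\'e's type, as in \cite{MR}. The higher moments follow the
plan of \cite{MV,MS} and use the basic inequality of Montgomery and
Vaughan. Overlapping translates are handled by the random thinning in
Granville's form of Cram\'er's model \cite{Granville}; compare
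\cite{BF,Freiberg}.

\section{Arithmetic preliminaries and the divisor expansion}\label{sec:arith}
Write $\e(t)=\exp(2\pi it)$ and $\e_p(b)=\e(b/p)$. A bar denotes a
multiplicative inverse. Put $F=\prod_{f\in\F}f$ and $\rho(p)=\nu_p(\F)$,
so that $\rho(p)\le\min(p-1,\deg F)$. Let $m_p(b)$ count the $x\bmod p$
with $F(x)\equiv F(x+b)\equiv0$. Since $\sum_{b\bmod p}m_p(b)=\rho(p)^2$,
the function
\[
\Phi_p(b)=\frac{p\,(p-2\rho(p)+m_p(b))}{(p-\rho(p))^2}
\]
has mean one. For $b\notin\Cc$ we have
$\Sg(\F\cup\F_b)=\Sigma^2\prod_p\Phi_p(b)$.

Let $K_p=1-\rho(p)^2/(p-\rho(p))^2$ for $p>2\deg F$, let $K_p=1$
otherwise, and put $K=\prod_pK_p>0$. Define $\lambda$ by
\[
\Phi_p(b)=K_p(1+\lambda(p,b)),\qquad
\lambda(d,b)=\prod_{p\mid d}\lambda(p,b).
\]
Here and until Section~\ref{sec:sifted}, the letters $d,l,m$ denote
squarefree integers. For $p>2\deg F$ one has
$\lambda(p,b)=m_p(b)/(p-2\rho(p))$.

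Let $G(Y)\in\mathbb Z[Y]$ be the resultant of $F(X)$ and $F(X+Y)$ with
respect to $X$, multiplied by all primes up to $2\deg F$. Then
$\lambda(d,b)=0$ unless $d\mid G(b)$. The zeros of $G$ are the differences
of the zeros of $F$. Let $\D$ be the set of its rational zeros. Then
$0\in\D$ and $\D\cap\mathbb Z=\Cc$.

A \emph{root} is a pair $(d,\nu)$ with $0\le\nu<d$ and $d\mid G(\nu)$.
There is an integer $B\ge1$ such that each prime is the modulus of at most
$B$ roots and
\begin{equation}\label{eq:size}
\sum_{\nu\bmod d}|\lambda(d,\nu)|\le B^{\omega(d)}/d.
\end{equation}
If $g$ is multiplicative and $0\le g(p)\le B$, then
\cite[Theorem~01]{HT} gives
\begin{equation}\label{eq:HT}
\sum_{d\le x}g(d)\ll\frac x{\log x}\prod_{p\le x}\left(1+\frac{g(p)}p\right)
\qquad(x\ge2).
\end{equation}
In particular $\sum_{d\le x}B^{\omega(d)}\ll x(\log x)^{B-1}$. We use this
bound and its consequences by partial summation without comment. Van der
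Corput's inequality \cite{vdC} gives a constant $C$ with
\begin{equation}\label{eq:vdC}
\sum_{|b|\le h,\ b\notin\Cc}\tau(|G(b)|)^B\ll hL^C,
\end{equation}
where $\tau$ is the divisor function.

Put $\sigma_0=1/(10\deg F)$ and $M=h^{\sigma_0/2}$. Write each $c\in\D$ as
$u/v$ in lowest terms with $v\ge1$. For a root $(d,\nu)$ define
\[
d_c=\frac d{(d,v\nu-u)},\qquad
\iota(d,\nu)=1-\#\{c\in\D:d_c\le M\}.
\]
Thus $d_c$ is the product of the primes of $d$ at which $\nu$ differs from
$c$. We extend both definitions periodically in $\nu$. Call the root
\emph{remote} if $d_c>M$ for all $c\in\D$.

If $d_c,d_{c'}\le M$ with $c'=u'/v'\ne c$, then every prime of $d$ outside
$d_cd_{c'}$ divides $uv'-u'v$, whence $d\le M^3$. So for $d>M^3$ the
function $\iota$ is the indicator of the remote roots. Define
\begin{align*}
T_*&=\sum_{b\in\mathbb Z}(h-|b|)_+\sum_d\iota(d,b)\lambda(d,b),&
\alpha_*&=\sum_{(d,\nu)}\iota(d,\nu)\frac{\lambda(d,\nu)}d,\\
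T_c&=\sum_{b\in\mathbb Z,\ b\ne c}(h-|b|)_+\sum_{d:\,d_c\le M}\lambda(d,b),&
\alpha_c&=\sum_{(d,\nu):\,d_c\le M}\frac{\lambda(d,\nu)}d.
\end{align*}

\begin{lemma}\label{lem:split}
We have
\[
R_2(h)=\Sigma^2K\Bigl(T_*-\alpha_*h^2+\sum_{c\in\D}(T_c-\alpha_ch^2)\Bigr).
\]
\end{lemma}
\begin{proof}
Translation invariance gives
\[
A_2(h)=\Sigma^2K\sum_{b\notin\Cc}(h-|b|)_+\sum_d\lambda(d,b).
\]
For $b\notin\Cc$ the inner sum is finite, and each of its terms has total
coefficient one in $T_*+\sum_cT_c$. For $b\in\Cc$ we have $d_b=1$. Only
$d\le M^3$ then occur in $T_*$ and $T_c$, with total coefficient
$\iota(d,b)+\#\{c\ne b:d_c\le M\}=0$. Hence
$A_2(h)=\Sigma^2K(T_*+\sum_cT_c)$. Finally $K(\alpha_*+\sum_c\alpha_c)$ is
the product of the means of the $\Phi_p$, which is one. The series
converge absolutely by \eqref{eq:size}.
\end{proof}

\section{A second moment over a grid of primes}\label{sec:grid}
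Let $\Pi$ be a finite probability space in which each element $\pi$
carries a prime $p(\pi)\le y$. Let $Z$ be a finite set with weights
$w(z)\ge0$ of total at most $W$, and let $j\ge2$. Suppose that each
$z\in Z$ comes with residues $z(\pi)\bmod p(\pi)$ for $\pi\in\Pi$, and
with a function $\beta_z$ on $\Pi^j$. We assume that $|\beta_z|\le1$ and
that $\beta_z(\pi_1,\dots,\pi_j)=0$ unless the primes $p_i=p(\pi_i)$ are
distinct. For independent $\pi_i$ and $q=p_1\cdots p_j$, put
\[
S(z)=\E\,\beta_z(\pi_1,\dots,\pi_j)
\prod_{i=1}^j\e_{p_i}\bigl(z(\pi_i)\,\overline{q/p_i}\bigr).
\]

\begin{lemma}\label{lem:grid}
Assume the following.
\begin{enumerate}
\item[(i)] There are at most $\Gamma$ different functions $\beta_z$.
\item[(ii)] For each prime $p$ occurring in $\Pi$, the variable $p(\pi)$
lies in any one class modulo $p$ with probability at most $\xi$.
\item[(iii)] For each $z$, all $z'$ outside a set of weight at most $W_0$
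satisfy $\E_\pi\,p(\pi)\one_{z(\pi)=z'(\pi)}\le E$.
\end{enumerate}
Then for every integer $J\ge1$,
\[
\sum_{z\in Z}w(z)|S(z)|\le(J^{1-j}+\xi)^{1/2}
\bigl(E^{1/2}W+(\Gamma y^{jJ}WW_0)^{1/2}\bigr).
\]
\end{lemma}
\begin{proof}
Draw independently an element $\pi$ and an array $\pi_{i,t}$ with
$2\le i\le j$ and $1\le t\le J$. Write $p=p(\pi)$. For
$\mathbf t=(t_2,\dots,t_j)$ let $q_{\mathbf t}=\prod_ip(\pi_{i,t_i})$.
Each tuple $(\pi,\pi_{2,t_2},\dots,\pi_{j,t_j})$ has the distribution used
to define $S(z)$. We may therefore average over $\mathbf t$ inside the
expectation.

Given the array, partition $Z$ according to the function $\beta_z$ and the
residues $z(\pi_{i,t})$. There are at most $\Gamma y^{(j-1)J}$ classes, and
the partition does not depend on $\pi$. For $z$ in a class $U$, the average
over $\mathbf t$ equals $S_U(z(\pi))$, where
\[
S_U(b)=J^{1-j}\sum_{\mathbf t:\ p\nmid q_{\mathbf t}}
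c_{U,\mathbf t}\,\e_p(b\,\overline{q_{\mathbf t}}).
\]
The coefficients satisfy $|c_{U,\mathbf t}|\le1$. They depend on $\pi$ and
on the array, but not on the member $z$ of $U$.

Let $\Theta$ be the proportion of pairs $(\mathbf t,\mathbf t')$ with
$q_{\mathbf t}\equiv q_{\mathbf t'}\not\equiv0\pmod p$. Orthogonality gives
$\sum_{b\bmod p}|S_U(b)|^2\le p\Theta$. If $t_i\ne t_i'$ and all variables
but $\pi_{i,t_i}$ are fixed, the congruence confines $p(\pi_{i,t_i})$ to
one class. By (ii), $\E\Theta\le J^{1-j}+\xi$.

Let $w_U$ be the weight of $U$, and $w_U(b)$ that of its members with
$z(\pi)=b$. By (iii),
\[
\E_\pi\,p\sum_{b\bmod p}w_U(b)^2\le Ew_U^2+yW_0w_U.
\]
Cauchy--Schwarz in $b$ and then in $\pi$ yields
\[
\E_\pi\sum_{z\in U}w(z)|S_U(z(\pi))|
\le(\E_\pi\Theta)^{1/2}\bigl(E^{1/2}w_U+(yW_0w_U)^{1/2}\bigr).
\]
Sum over $U$, using $\sum_Uw_U^{1/2}\le(\Gamma y^{(j-1)J}W)^{1/2}$, and
average over the array.
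\end{proof}

\section{Reciprocal sums over remote roots}\label{sec:remote}
\begin{proposition}\label{prop:weyl}
Fix $A>0$ and $0<\varepsilon<1$. Uniformly for $h^{1/2}\le x\le h^2$ and
integers $0<|a|\le L^A$,
\[
\sum_{\substack{(d,\nu)\ \mathrm{remote}\\d\le x}}
d\,\lambda(d,\nu)\,\e(a\nu/d)\ll xL^{-1+\varepsilon}.
\]
\end{proposition}
\begin{proof}
Put $\eta=\varepsilon/(4B)$, fix an integer $j$ with
$\eta(j-1)\ge2B+6$, and let
\[
y_0=\exp(L^\eta),\qquad y=\exp(L^{1-2\eta}),\qquad J=\lceil L^\eta\rceil.
\]
Let $\omega^*(d)$ count the prime factors of $d$ in $(y_0,y]$. On the terms
with $\omega^*(d)<j$, take absolute values and insert the factor
$(\log L)^{j-\omega^*(d)}\ge1$. By \eqref{eq:size}, \eqref{eq:HT} and
Mertens' theorem, these terms contribute
\[
\ll(\log L)^j\,\frac xL\left(\frac{L\log y_0}{\log y}\right)^B
\ll xL^{-1+\varepsilon}.
\]

Every other $d$ has $j!\binom{\omega^*(d)}j$ ordered factorizations
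$d=p_1\cdots p_jm$ with $p_i\in(y_0,y]$. We sum over these and divide by
their number, which depends only on $m$. Put $q=p_1\cdots p_j$. The root
$(d,\nu)$ corresponds to roots $z=(m,\nu_0)$ and $\pi_i=(p_i,\nu_i)$. We
have $d_c=q_cm_c$, where $q_c$ depends only on the $\pi_i$.

Take for $\Pi$ the roots with prime modulus $p\in(y_0,y]$, each with
probability $1/(\varpi p)$. Since $0$ is a root to every modulus, the
normalizing constant satisfies $1\le\varpi\ll\log L$. Take for $Z$ the
roots $(m,\nu_0)$ with $m\le x$ and
\begin{equation}\label{eq:far}
m_c>My^{-j}\qquad(c\in\D),
\end{equation}
weighted by $|\lambda(m,\nu_0)|$. Only these arise from remote roots, and
we may take $W\ll L^B$. For $\pi=(p,\nu_1)$ define
\[
z(\pi)\equiv a(\nu_1-\nu_0)\overline m\pmod p
\]
when $p\nmid m$, and $z(\pi)=0$ otherwise. If $\nu=\nu_0+mn$, then
$an\equiv z(\pi_i)\pmod{p_i}$, so
\[
\e(a\nu/d)=\e\Bigl(\frac{a\nu_0}{qm}\Bigr)\e\Bigl(\frac{an}q\Bigr)
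=\prod_{i=1}^j\e_{p_i}\bigl(z(\pi_i)\overline{q/p_i}\bigr)+O(L^A/y_0).
\]

Put $x_m=\lfloor\min(x/m,y^j)\rfloor$. Let
\[
\beta_z(\pi_1,\dots,\pi_j)=\frac q{x_m}
\prod_{i=1}^j\frac{p_i\lambda(p_i,\nu_i)}B
\]
if the $p_i$ are distinct, $q\le x_m$, and $q_c>\lfloor M/m_c\rfloor$ for
all $c\in\D$. Otherwise let $\beta_z=0$. This records every condition of
summation except $(q,m)=1$, which fails with probability $O(L/y_0)$. Since
$mx_m\le x$, the terms with $\omega^*(d)\ge j$ contribute
\begin{equation}\label{eq:reduced}
\ll x(B\varpi)^j\Bigl(\sum_{z\in Z}w(z)|S(z)|+\frac{WL^{A+1}}{y_0}\Bigr).
\end{equation}

We verify the hypotheses of Lemma~\ref{lem:grid}. The function $\beta_z$ is
determined by $1+\#\D$ integers in $[0,y^j]$, so (i) holds with
$\Gamma=y^{O(1)}$. Summing $B/n$ over the integers $n\in(y_0,y]$ in a class
modulo $p>y_0$ gives (ii) with $\xi\ll L/y_0$.

For (iii), let $z'=(m',\nu_0')$, and put $s=m'-m$ and
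$t=\nu_0m'-\nu_0'm$. Let $G^*(t,s)=s^{\deg G}G(t/s)$ be the binary form
attached to $G$. Suppose that $z(\pi)=z'(\pi)$ at $\pi=(p,\nu_1)$ and that
$p\nmid mm'$. As $p>|a|$, we have $t\equiv\nu_1s\pmod p$. Therefore
$p\mid G^*(t,s)$.

If $G^*(t,s)\ne0$, agreement can thus occur only at primes dividing the
nonzero integer $mm'G^*(t,s)$, which has size $h^{O(1)}$. It occurs at
$O(L)$ elements of $\Pi$, and the expectation in (iii) is $O(L)$.

If $G^*(t,s)=0$, then $t=cs$ for some $c=u/v\in\D$; this includes the case
$s=t=0$. Equivalently,
\[
\frac{v\nu_0-u}m=\frac{v\nu_0'-u}{m'}.
\]
The left side has reduced denominator $m_c$, so $m_c\mid m'$. By
\eqref{eq:size} and \eqref{eq:far}, these $z'$ have weight
$\ll\sum_cL^BB^{\omega(m_c)}/m_c\ll M^{-1/2}$. Hence (iii) holds with
$E\ll L$ and $W_0\ll M^{-1/2}$.

Now $\Gamma y^{jJ}=\exp(O(L^{1-\eta}))$, while $M$ is a fixed power of $h$.
Lemma~\ref{lem:grid} gives
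\[
\sum_zw(z)|S(z)|\ll L^{B+1/2-\eta(j-1)/2}\le L^{-2},
\]
and \eqref{eq:reduced} is $O(x/L)$.
\end{proof}

\begin{proposition}\label{prop:remote}
For fixed $\varepsilon>0$ we have $T_*=\alpha_*h^2+O(hL^{-1+\varepsilon})$.
\end{proposition}
\begin{proof}
We may assume $\varepsilon<1$. Put $x_0=hL^{-B}$ and $x_1=hL^A$, where
$A=B+C+1$ with $C\ge0$ as in \eqref{eq:vdC}. Terms of $T_*$ with $d>x_1$
have $b\notin\Cc$, and for such $b$,
\[
\sum_{d>x_1}|\lambda(d,b)|\le\frac1{x_1}\sum_{d\mid G(b)}B^{\omega(d)}
\le\frac{\tau(|G(b)|)^B}{x_1}.
\]
They contribute $O(h/L)$. So do the terms of $\alpha_*h^2$ with $d>x_1$.

Poisson summation gives
\[
\sum_{b\equiv\nu\ (d)}(h-|b|)_+=\frac{h^2}d
+d\sum_{a\ne0}\frac{\sin^2(\pi ah/d)}{\pi^2a^2}\,\e(a\nu/d).
\]
Consequently
\[
T_*-\alpha_*h^2=\sum_{a\ne0}\frac1{\pi^2a^2}
\sum_{\substack{(d,\nu)\\d\le x_1}}\iota(d,\nu)\,d\,\lambda(d,\nu)
\,\e(a\nu/d)\sin^2\frac{\pi ah}d+O(h/L).
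\]
The terms with $d\le x_0$ or $|a|>L^{A+B}$ are $O(h/L)$ by
\eqref{eq:size}. In the rest $\iota$ is the indicator of the remote roots,
since $x_0>M^3$. The function $\phi(x)=\sin^2(\pi ah/x)$ satisfies
\[
x\phi(x)\ll|a|h,\qquad\int_{x_0}^{x_1}x|\phi'(x)|\,dx\ll|a|h\log L.
\]
By partial summation and Proposition~\ref{prop:weyl} with $\varepsilon/2$,
the sum over $x_0<d\le x_1$ is $O(|a|hL^{-1+\varepsilon/2}\log L)$. The sum
over $a$ costs one more factor $\log L$.
\end{proof}

\section{The terms attached to a rational zero}\label{sec:rational}
Fix $c=u/v\in\D$. Put $\lambda_c(p)=\lambda(p,u\overline v)$ for $p\nmid v$
and $\lambda_c(p)=0$ for $p\mid v$, and extend multiplicatively to
squarefree integers. For $n\ne0$ and a character $\chi\bmod q$ define
\[
g_c(n)=\sum_{l\mid n}\lambda_c(l),\qquad
D_c(s,\chi)=\prod_p\bigl(1+\lambda_c(p)\chi(p)p^{-s}\bigr).
\]
Then $\sum_{n\ge1}g_c(n)\chi(n)n^{-s}=L(s,\chi)D_c(s,\chi)$ for $\Re s>1$.
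Let $r_c$ be the number of $f\in\F$ dividing $F(X+c)$ in $\mathbb Q[X]$.
Thus $r_0=r$, and $r_c<r$ for $c\ne0$.

\begin{lemma}\label{lem:continuation}
The function $D_c(s,\chi)$ continues to $\Re s\ge-\sigma_0$. It is
holomorphic there apart from a possible pole of order at most $r_c$ at
$s=0$, which occurs for $O(1)$ characters to each modulus. If
$-\sigma_0\le\Re s\le2$ and $|s|,|s-1|\ge\sigma_0$, then
\begin{equation}\label{eq:convex}
L(s,\chi)D_c(s,\chi)\ll\bigl(q(1+|s|)\bigr)^{3/4}.
\end{equation}
\end{lemma}
\begin{proof}
For each of the $r_c$ polynomials $f$ let $\mathbb K_f=\mathbb Q[X]/(f)$.
For large $p$, the number $m_p(u\overline v)$ is the total number of zeros
of these polynomials modulo $p$. By Dedekind's theorem it is the total
number of ideals of norm $p$ in the fields $\mathbb K_f$. Since
$\lambda_c(p)=m_p(u\overline v)/p+O(p^{-2})$, the function $D_c(s,\chi)$ is
the product of the Hecke $L$-functions
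\[
L_{\mathbb K_f}(1+s,\chi\circ\mathrm{Norm})
\]
and of an Euler product that is holomorphic and bounded on $\Re s\ge-1/4$,
uniformly in $\chi$.

The Hecke $L$-function has a pole only when $\chi\circ\mathrm{Norm}$ is
principal. By class field theory, the abelian field cut out by $\chi$ then
lies in $\mathbb K_f$. At most $\deg f$ characters modulo $q$ have this
property. The convexity bound \cite[Ch.~5]{IK} gives \eqref{eq:convex} with
any exponent exceeding $\frac12+\sigma_0+\frac12\sigma_0\deg F$, and this
number is less than $3/4$. The Euler factors omitted from imprimitive
characters are absorbed in the same bound.
\end{proof}

\begin{proposition}\label{prop:rational}
There is a polynomial $P_c$, independent of $h$ and of degree at most
$r_c$, such that
\[
T_c=\alpha_ch^2+hP_c(L)+O(h/L).
\]
The coefficient of $t^r$ in $P_0(t)$ is $-1/(K\Sigma\,r!)$.
\end{proposition}
\begin{proof}
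In $T_c$ put $n=vb-u$ and $d=lm$, where $l\mid n$ and $(m,n)=1$. Then
\begin{equation}\label{eq:Tc}
T_c=\sum_{\substack{(m,\nu),\ m\le M\\(m,v\nu-u)=1}}\lambda(m,\nu)
\sum_{\substack{n\ne0\\n\equiv n_0\ (q)}}g_c(n)
\Bigl(h-\frac{|n+u|}v\Bigr)_+,
\end{equation}
where $q=vm$ and $n_0=v\nu-u$ is a unit modulo $q$.

Opening the divisor sum shows that $g_c(n)$, summed over the nonzero
$n\equiv n_0$ in an interval $I\subset[-h^2,h^2]$, gives
\[
\frac{|I|}q\sum_{(l,q)=1}\frac{\lambda_c(l)}l+O(L^B).
\]
The difference of $(h-|x+u|/v)_+$ and $(h-|x|/v)_+$ has integral zero and
total variation $O(1)$. We may therefore replace $n+u$ by $n$ at a cost
$O(L^B)$. The inner sum in \eqref{eq:Tc} then becomes
\begin{equation}\label{eq:perron}
\frac{2h}{\varphi(q)}\sum_{\substack{\chi\bmod q\\\chi(-1)=1}}
\frac{\overline{\chi(n_0)}}{2\pi i}
\int_{(2)}L(s,\chi)D_c(s,\chi)\frac{(vh)^s}{s(s+1)}\,ds.
\end{equation}

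Move the line to $\Re s=-\sigma_0$. By \eqref{eq:convex}, the new integrals
contribute $O(Mh^{1-\sigma_0})$ to $T_c$. The pole at $s=1$ gives
$h^2m^{-1}\sum_{(l,m)=1}\lambda_c(l)/l$, and these terms sum to
$\alpha_ch^2$.

The pole at $s=0$ gives $hP_{m,\nu}(L)$, with $P_{m,\nu}$ a polynomial of
degree at most $r_c$. If $q>1$, then $L(0,\chi)=0$ for every even
$\chi\bmod q$, including the principal character. In that case the degree
is less than $r_c$, and only the $O(1)$ characters for which $D_c$ has a
pole contribute. Cauchy's estimate on $|s|=\sigma_0$ now bounds every
coefficient of $P_{m,\nu}$ by $O(q^{3/4}/\varphi(q))=O(m^{-1/5})$. Hence
\begin{equation}\label{eq:Pc}
P_c=\sum_{(m,\nu):\ (m,v\nu-u)=1}\lambda(m,\nu)P_{m,\nu}
\end{equation}
converges coefficientwise. Adding the terms with $m>M$ costs
$O(hL^rM^{-1/6})$.

Degree $r$ arises only from $c=0$ and $m=1$. As $\zeta(0)=-1/2$, the
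coefficient is $-\lim_{s\to0}s^rD_0(s,1)/r!$. The series
$\sum_p(\rho(p)-r)/p$ converges by the prime ideal theorem, and
$\Phi_p(0)=(1-\rho(p)/p)^{-1}$. Comparing with $\zeta(1+s)^r$ and applying
Abel's theorem, we obtain
\[
K\lim_{s\to0^+}s^rD_0(s,1)=\prod_p\Phi_p(0)\left(1-\frac1p\right)^r
=\frac1\Sigma.\qedhere
\]
\end{proof}

\section{The pair sum}\label{sec:pair}
Put $P=-\Sigma^2K\sum_{c\in\D}P_c$. It has degree $r$ and leading
coefficient $\Sigma/r!$. It is real, as one sees by pairing $\chi$ with
its conjugate. Lemma~\ref{lem:split} and Propositions~\ref{prop:remote}
and~\ref{prop:rational} give
\begin{equation}\label{eq:pair}
R_2(h)=-hP(L)+O(hL^{-1+\varepsilon}),
\end{equation}
which is \eqref{eq:main} for $k=2$.

The formula for $P$ simplifies if $F$ is monic and no field
$\mathbb Q[X]/(f)$ with $f\in\F$ contains a real abelian field other than
$\mathbb Q$. This covers all prime tuples $\{X+b_1,\dots,X+b_r\}$. Then
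$\D=\Cc$, and only principal characters leave a residue in
\eqref{eq:perron}. By \eqref{eq:convex} we may perform the sum
\eqref{eq:Pc} before taking the residue. The mean of $\Phi_p$ over the
classes other than $c$ is $(p-\Phi_p(c))/(p-1)$. Multiplying out the
Euler factors gives
\begin{gather*}
P(t)=-2\Sigma^2\sum_{c\in\Cc}\res_{s=0}
\frac{\zeta(s)E_c(s)\exp(st)}{s(s+1)},\\
E_c(s)=\prod_p\left(1+(\Phi_p(c)-1)\frac{p^{1-s}-1}{p-1}\right)
\qquad(\Re s>0).
\end{gather*}
At $s=0$ the function $E_0(s)\zeta(1+s)^{-r}$ has value $1/\Sigma$ and
logarithmic derivative
\[
\sum_p\frac{(r-\rho(p))\log p}{p-1}.
\]
For twin primes this sum is $\log2$. Also $\Phi_3(\pm2)=0$ in that case, so
$E_{\pm2}$ is holomorphic at $0$ and affects only the constant term. Since
$\zeta'(0)/\zeta(0)=\log2\pi$, we obtain \eqref{eq:examples}.

\section{Moments of the sifted count}\label{sec:sifted}
Fix an admissible system $\G$ and a number $C_0\ge1$, and put $y=h^{C_0}$.
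Let $n$ be uniform modulo the product of the primes up to $y$.
Expectations and norms in this section refer to $n$, and $C$ denotes a
constant that may change. Define
\[
X_\G(n)=\prod_{p\le y}
\frac{\one_{p\nmid g(n)\text{ for all }g\in\G}}{1-\nu_p(\G)/p},
\qquad\Delta=\sum_{a\in I}(X_\G(n+a)-1),
\]
where $I$ consists of at most $h$ consecutive integers. Expanding each
local factor in additive characters gives
$\Delta=\sum_\alpha\widehat\Delta(\alpha)\e(\alpha n)$. Here $\alpha=a/q$
runs over reduced fractions modulo one, with $q>1$ squarefree and composed
of primes up to $y$. After enlarging $B$ in terms of $\G$,
\begin{equation}\label{eq:psi}
\psi(\alpha):=|\widehat\Delta(\alpha)|
\le\frac{B^{\omega(q)}}q\min(h,\|\alpha\|^{-1}).
\end{equation}
Comparison with an integral gives, for every $H>0$,
\begin{equation}\label{eq:square}
\sum_{0<a<q}\min(H,\|a/q\|^{-1})^2\le4qH.
\end{equation}

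We use the inequality of Montgomery and Vaughan \cite{MV} in the form
\cite[Lemma~1]{MS}. If a function $\phi$ on $(0,1)$ satisfies
$\sum_{0<a<q}|\phi(a/q)|^2\le q\phi_0$ for all squarefree $q>1$, then for
squarefree $q_1,\dots,q_j>1$,
\[
\Biggl|\sum_{\substack{0<a_i<q_i\\\sum a_i/q_i\in\mathbb Z}}
\prod_{i=1}^j\phi(a_i/q_i)\Biggr|
\le\frac{q_1\cdots q_j}{[q_1,\dots,q_j]}\,\phi_0^{j/2}.
\]
Put $\Psi=\sum_\alpha\psi(\alpha)\e(\alpha n)$. For fixed even $j$ it
follows that
\begin{equation}\label{eq:crude}
\|\Delta\|_j^j\le\|\Psi\|_j^j
\le(4h)^{j/2}\prod_{p\le y}\left(1+\frac{(1+B)^j}p\right)\ll h^{j/2}L^C.
\end{equation}

Let $U_j$ be the sum of $\psi(\alpha_1)\cdots\psi(\alpha_j)$ over the tuples
with sum zero in which no two entries have sum zero. Clearly $U_1=U_2=0$.

\begin{lemma}\label{lem:unpaired}
For fixed $j\ge3$ we have $U_j\ll h^{j/2-1/(40j)}L^C$.
\end{lemma}
\begin{proof}
Put $\delta=1/(20j)$ and $H=h^{1-\delta}$. Call $\alpha=a/q$ good if
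$\|\alpha\|\le1/H$ and $(3B)^{\omega(q)}\le h^\delta$. The remaining
frequencies satisfy $\sum\psi(\alpha)^2\ll h^{1-\delta}L^C$. This follows
from \eqref{eq:psi} and \eqref{eq:square}, on inserting the factor
$(3B)^{\omega(q)}h^{-\delta}$ when the second condition fails. By
Cauchy--Schwarz and \eqref{eq:crude}, the tuples containing such a
frequency contribute $O(h^{(j-\delta)/2}L^C)$.

Represent good frequencies by real numbers in $[-1/H,1/H]$. They satisfy
\[
q\ge H,\qquad\log q\ll L^2,\qquad\psi(\alpha)\le h^{1+\delta}/q.
\]
In a tuple with sum zero, each prime of $q_1$ divides another denominator.
Hence $(q_1,q_i)\ge H^{1/j}$ for some $i>1$. Let
\[
\Psi_2=\sum\psi(\alpha_1)\psi(\alpha_2)\e((\alpha_1+\alpha_2)n),
\]
summed over good pairs with $\alpha_1+\alpha_2\ne0$ and
$(q_1,q_2)\ge H^{1/j}$. The good tuples contribute at most
$j\,\E\Psi_2\Psi^{j-2}$. By \eqref{eq:crude} it suffices to prove
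\begin{equation}\label{eq:contraction}
\|\Psi_2\|_2\ll h^{1-\delta/2}L^8.
\end{equation}

Write $\alpha_i=a_i/q_i$ and $q_i=s_0st_i$, where $s_0s=(q_1,q_2)$ and
$\beta=\alpha_1+\alpha_2$ has reduced denominator $s_0t_1t_2$. Thus
\begin{equation}\label{eq:cancel}
s\mid a_1t_2+a_2t_1.
\end{equation}
Place $s_0,s,t_1,t_2$ in dyadic ranges with lower endpoints
$S_0,S,T_1,T_2$. There are $O(L^8)$ boxes. Let $\mathcal N(\beta)$ count
the pairs in one box with sum $\beta$. The part of $\Psi_2$ belonging to
this box has squared norm at most
\begin{equation}\label{eq:box}
\frac{h^{4+4\delta}}{S_0^4S^4T_1^2T_2^2}\sum_\beta\mathcal N(\beta)^2.
\end{equation}

If $\mathcal N(\beta)>0$, there are at most $h^{2\delta}$ ways to write the
denominator of $\beta$ as $s_0t_1t_2$. Consider two different pairs with
the same $\beta,s_0,t_1,t_2$. The denominator of
$\alpha_1-\alpha_1'=\alpha_2'-\alpha_2$ divides both $s_0ss't_1$ and
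$s_0ss't_2$, and so divides $s_0ss'$. Thus
$|\alpha_1-\alpha_1'|\ge1/(8S_0S^2)$, and
\[
\mathcal N(\beta)\ll h^{2\delta}(1+S_0S^2/H).
\]

Suppose first that $S_0S^2\ge H$. Since $0<|\beta|\le2/H$, there are
$O((S_0T_1T_2)^2/H)$ possible $\beta$. Then \eqref{eq:box} is
$O(h^{4+8\delta}H^{-3})=O(h^{1+11\delta})$.

Now suppose that $S_0S^2<H$. From $q_2\ge H$ we get $T_2>S/8$. Choose
$s_0,s,t_1$ and the nonzero integers $a_i\ll S_0ST_i/H$. As $(a_1,s)=1$,
condition \eqref{eq:cancel} leaves $O(T_2/S)$ choices of $t_2$. Therefore
\[
\sum_\beta\mathcal N(\beta)\ll S_0^3S^2T_1^2T_2^2H^{-2},
\]
and \eqref{eq:box} is
$\ll h^{2+8\delta}/(S_0S^2)\ll h^{2+8\delta}H^{-1/j}$. In both cases it is
$O(h^{2-\delta})$. The triangle inequality gives \eqref{eq:contraction}.
\end{proof}

\begin{proposition}\label{prop:sifted}
For fixed $k\ge1$,
\[
\E\Delta^k=\mu_k(\E\Delta^2)^{k/2}+O(h^{k/2-1/(50k)}).
\]
\end{proposition}
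\begin{proof}
The moment is the sum of $\prod_i\widehat\Delta(\alpha_i)$ over $k$-tuples
with sum zero. Remove pairs of opposite frequencies for as long as
possible. Each removed pair costs $\sum\psi^2=\E\Delta^2\ll hL^C$. By
Lemma~\ref{lem:unpaired}, the tuples that are not exhausted contribute to
the error term.

The others exist only for even $k$. Summing over the $\mu_k$ pairings of
the indices gives $\mu_k(\sum\psi^2)^{k/2}$. A tuple is counted more than
once only if two of its pairs consist of the same $\pm\alpha$. The excess
is $O(\sum\psi^4\,(\sum\psi^2)^{k/2-2})$. Since $\psi\ll h^{1/4}$ by
\eqref{eq:psi}, this is $O(h^{(k-1)/2}L^C)$.
\end{proof}

\section{Returning to the singular series and the primes}\label{sec:return}
Put $\ell_g=t\deg g+b_g$. In this section we allow either the earlier
meaning of $b_g$ or the choice $b_g=0$ for all $g$. For a tuple
$\mathbf a=(a_1,\dots,a_j)$ let $\G(\mathbf a)=\bigcup_i\F_{a_i}$, and let
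$n_g$ count the $i$ with $g\in\F_{a_i}$. Define polynomials in $t$ by
\[
\mathcal A_j(t)=\sum_{1\le a_1,\dots,a_j\le h}\Sg(\G(\mathbf a))
\prod_{g\in\G(\mathbf a)}\ell_g^{\,n_g-1},\qquad
\mathcal R_k(t)=\sum_{j=0}^k\binom kj(-\Sigma h)^{k-j}\mathcal A_j(t).
\]
Separating the overlapping pairs gives
\begin{equation}\label{eq:R2t}
\mathcal R_2(t)=R_2(h)+\sum_{c\in\Cc}(h-|c|)\,\Sg(\F\cup\F_c)
\prod_{g\in\F\cap\F_c}\ell_g.
\end{equation}

\begin{proposition}\label{prop:model}
Fix $k\ge2$. For $0\le t\le2h^{1/r}$ put $\Lambda=(t+L)^r$ and
$\mathcal E=h^{-1/(50k)}+(\Lambda/h)^{1/2}$. Then
\[
\mathcal R_k(t)=\mu_k\mathcal R_2(t)^{k/2}
+O\bigl((h\Lambda)^{k/2}\mathcal E\bigr).
\]
\end{proposition}
\begin{proof}
Take $n$ and $y$ as in Section~\ref{sec:sifted}, with
$C_0=(\deg F)^2+2k+1$. For $g\in\F_1\cup\dots\cup\F_h$, let $I_g$ indicate
that no prime up to $y$ divides $g(n)$, and put
\[
\sigma_g=\Sg(\{g\})\prod_{p\le y}\left(1-\frac{\nu_p(\{g\})}p\right)^{-1}.
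\]
This number is unchanged by translating $g$, and $\sigma_g\asymp L$ by
Mertens' theorem. Two different $g$ have a nonzero resultant of absolute
value less than $y$, so they have no common zero modulo a prime $p>y$.
Comparing Euler factors gives, for tuples of length at most $k$,
\begin{equation}\label{eq:truncate}
\Sg(\G(\mathbf a))=(1+O(1/y))\,\E\prod_{g\in\G(\mathbf a)}\sigma_gI_g.
\end{equation}

Assume first that $t\ge C_1L$, with $C_1$ so large that
$\sigma_g\le\ell_g$. Let $\xi_g$ be Bernoulli variables with means
$\sigma_g/\ell_g$, independent of one another and of $n$. Put
\[
Y_a=\prod_{g\in\F_a}\ell_g\xi_gI_g,\qquad Y=\sum_{1\le a\le h}Y_a.
\]
Then $0\le Y_a\ll\Lambda\ll h$. By \eqref{eq:truncate},
$\mathcal A_j(t)=(1+O(1/y))\E Y^j$ for $j\le k$. Hence
\begin{equation}\label{eq:compare}
\mathcal R_j(t)=\E(Y-\E Y)^j+O(1)\qquad(j\le k).
\end{equation}

Write $\E'$ for expectation conditional on $n$, and put $Y'=Y-\E'Y$ and
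$Y''=\E'Y-\E Y$. Then $Y''=\Sigma'\Delta$, where $\Sigma'=\Sigma+O(1/y)$ is
constant and $\Delta$ is formed from $\F$ and $I=[1,h]$. By
\eqref{eq:compare}, \eqref{eq:R2t} and \eqref{eq:pair}, the variances
$V'=\E Y'^2$ and $V''=\E Y''^2$ satisfy
\begin{equation}\label{eq:total}
V'+V''=\mathcal R_2(t)+O(1)\ll h\Lambda.
\end{equation}
Proposition~\ref{prop:sifted} therefore gives, for $0\le j\le k$,
\begin{equation}\label{eq:Y2}
\E Y''^j=\mu_jV''^{j/2}+O((h\Lambda)^{j/2}\mathcal E),\qquad
\|Y''^j\|_2\ll(h\Lambda)^{j/2}.
\end{equation}

Let $\kappa_j$ be the $j$th cumulant of $Y$ conditional on $n$. The joint
conditional cumulant of $Y_{a_1},\dots,Y_{a_j}$ vanishes unless the
intersection graph of the $\F_{a_i}$ is connected. This leaves $O(1)$
tuples for each $a_1$. Expressed through moments, each of their cumulants
is $O(\Lambda^{j-1}\E'Y_{a_1})$. Hence $\kappa_j\ll\Lambda^{j-1}\E'Y$, which
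is $O(h\Lambda^{j-1})$ in every fixed $L^s$ norm by \eqref{eq:crude}.

For $c\in\Cc$, the conditional covariance of $Y_a$ and $Y_{a+c}$ is
\[
\Bigl(\prod_{g\in\F\cap\F_c}\ell_g-\prod_{g\in\F\cap\F_c}\sigma_g\Bigr)
\prod_{g\in\F_a\cup\F_{a+c}}\sigma_gI_g.
\]
It vanishes if $\F\cup\F_c$ is not admissible. Otherwise it is
$X_{\F\cup\F_c}(n+a)$ times a factor $O(\Lambda)$ independent of $n$ and
$a$. Since $\E\kappa_2=V'$, the bound \eqref{eq:crude} for these systems
shows that $\kappa_2-V'=O(\Lambda h^{1/2}L^C)$ in every fixed $L^s$ norm.

The moment $\E'Y'^j$ is a sum of products of cumulants over the partitions
of $j$ indices without singletons. The pairings give $\mu_j\kappa_2^{j/2}$.
Any other partition has $b\le(j-1)/2$ blocks, and by H\"older's inequality
its term has $L^2$ norm
\[
\ll h^b\Lambda^{j-b}\ll(h\Lambda)^{j/2}(\Lambda/h)^{1/2}.
\]
Thus $\|\E'Y'^j-\mu_jV'^{j/2}\|_2\ll(h\Lambda)^{j/2}\mathcal E$ for
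$j\le k$. As $Y''$ depends only on $n$, this and \eqref{eq:Y2} give
\[
\E(Y'+Y'')^k=\sum_{j=0}^k\binom kj\mu_j\mu_{k-j}V'^{j/2}V''^{(k-j)/2}
+O((h\Lambda)^{k/2}\mathcal E).
\]
The sum equals $\mu_k(V'+V'')^{k/2}$. Together with \eqref{eq:compare} and
\eqref{eq:total}, this proves the proposition for $t\ge C_1L$.

Finally, $\mathcal R_k-\mu_k\mathcal R_2^{k/2}$ is a polynomial in $t$ of
degree at most $rk$. Lagrange interpolation from the points $iC_1L$, with
$1\le i\le rk+1$, extends the bound to $0\le t\le C_1L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $b_g=0$ and $t=0$. Only the tuples with disjoint $\F_{a_i}$ remain in
$\mathcal A_j$, so $\mathcal R_k(0)=R_k(h)$. Proposition~\ref{prop:model}
gives \eqref{eq:gauss}. By binomial inversion,
\[
A_k(h)=\sum_{j=0}^k\binom kj(\Sigma h)^{k-j}R_j(h).
\]
The terms with $j\ge3$ are $O(h^{k-3/2}L^C)$ by \eqref{eq:gauss} and
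\eqref{eq:pair}. Substituting $R_0=1$, $R_1=0$ and \eqref{eq:pair} proves
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:primes}]
Let $b_g$ again be the logarithm of the leading coefficient. For
$N<n\le2N$ and $g\in\F_1\cup\dots\cup\F_h$ we have
$\log g(n)=\ell_g+O(h/N)$ with $t=\log n$. Also $h/N\le N^{-\theta}$.
Expand the power in $V_k$, write
$\vartheta(g(n))^{n_g}=\vartheta(g(n))(\log g(n))^{n_g-1}$, and apply
\eqref{eq:BH} by partial summation. This gives
\[
V_k(N,h)=\frac1N\int_N^{2N}\mathcal R_k(\log x)\,dx
+O\bigl(h^kN^{-\theta}(\log N)^{rk}\bigr).
\]
In the stated range the error is $O(h^{k/2}N^{-\varepsilon/2})$. The same
holds with $2$ in place of $k$.

By \eqref{eq:R2t} and \eqref{eq:pair}, for $N\le x\le2N$,
\[
\mathcal R_2(\log x)=hQ(\log x)-hP(L)
+O\bigl(hL^{-1+\varepsilon}+(\log N)^{r-1}\bigr).
\]
Since $(\log N)^{r-1}\le h/L$, this proves \eqref{eq:variance}. As
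$L\le\frac12\log N$, it also shows that, uniformly in $x$,
\[
\mathcal R_2(\log x)\sim\Sigma h\bigl(D(\log N)^r-L^r/r!\bigr)
\asymp h(\log N)^r.
\]
If $h/(\log N)^r\to\infty$, then $\mathcal E\to0$ in
Proposition~\ref{prop:model}, and \eqref{eq:moments} follows.
\end{proof}

\end{document}
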